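\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bF}{\bm{F}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{center}
{\Large\bf Stiff limit of an elastic closed string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study whether a Hookean closed string of stiffness $\ve^{-2}$ moves like an inextensible string as $\ve\to0$.
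The answer depends on the regularity of the data, because fast oscillations of the tension resonate with short transverse waves.
If the Fourier coefficients of the data decay like $\re^{-\omega(|k|)}$ and the oscillation has amplitude at most $c\,\ve\,\omega(1/\ve)$,
we prove convergence on any time interval on which the inextensible motion is regular.
We show that this threshold is optimal up to the constant in Sobolev and Gevrey classes.
We also prove the analogue of the Rubin--Ungar theorem for analytic data, and show that the uniform bounds behind it fail in every larger Gevrey class.
For ill-prepared data, we construct global smooth solutions in $\mathbb{R}^4$ whose limit does not satisfy the formally predicted Takens system.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study a perfectly flexible closed string of unit density and natural length $2\pi$, which obeys Hooke's law with a large stiffness $\ve^{-2}$.
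Let $\bx(s,t)\in\mathbb{R}^3$ be the position at time $t$ of the material point $s\in\T=\mathbb{R}/2\pi\mathbb{Z}$, and let $N(s,t)$ be the tension.
With a dot for $\partial_t$ and a prime for $\partial_s$, the initial value problem reads
\begin{equation}\label{Eq}
\ddot{\bx}=\Bigl(N\frac{\bx'}{|\bx'|}\Bigr)', \qquad |\bx'|=1+\ve^2N, \qquad (\bx,\dot{\bx})|_{t=0}=(\bx_0^\ve,\bx_1^\ve);
\end{equation}
see Antman \cite[Chapter 2]{Antman}.
Setting $\ve=0$ gives the equations of an inextensible string,
\begin{equation}\label{Limit}
\ddot{\bX}=(\tau\bX')', \qquad |\bX'|=1,
\end{equation}
which are usually derived from d'Alembert's principle.
Our problem is to decide when the solutions of \eqref{Eq} converge to those of \eqref{Limit}.

For finitely many degrees of freedom, Rubin and Ungar \cite{RU} proved such a convergence for data on the constraint manifold with tangent velocity.
For the string, these \emph{tangent data} are those with $|\bx_0'|=1$ and $\bx_0'\cdot\bx_1'=0$.
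If the velocity is not tangent, the data are called \emph{ill-prepared}, and Takens \cite{Takens} showed that an additional force appears in the limit.
Drivas and Glukhovskiy \cite{DG} recently applied this theory formally to the string.
They predicted the limit \eqref{Limit} for tangent data, and the Takens system
\begin{equation}\label{TakensEq}
\ddot{\bX}=(\tau\bX')'-(\mathcal{K}\bX'')'', \qquad |\bX'|=1,
\end{equation}
with a nonlocal bending coefficient $\mathcal{K}$, for ill-prepared data.
They left the validity of these predictions open.

Put $\nu=1+\ve^2N$, $\be=\bx'/\nu$, and $a=N/\nu$.
Differentiating \eqref{Eq} in $s$ gives $\partial_t^2(\nu\be)=(N\be)''$.
Since $|\be|=1$, this splits into
\begin{align}
\label{EqE}
&\ddot{\be}=a\be''+\bF, \qquad \bF=2\nu^{-1}(N'\be'-\dot{\nu}\dot{\be})+(a|\be'|^2-|\dot{\be}|^2)\be, \\
\label{EqN}
&\ve^2\ddot{N}+LN=\nu|\dot{\be}|^2, \qquad L=-\partial_s^2+|\be'|^2.
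\end{align}
Thus $N$ oscillates on the time scale $\ve$ around
\[
\bar{N}=L^{-1}|\dot{\be}|^2.
\]
The difficulty is that this oscillating function is the principal coefficient of \eqref{EqE}.
Energy estimates for \eqref{EqE} involve $\dot{N}$, and the equation is not even hyperbolic where $N<0$.

A \emph{weight} is an unbounded continuous concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.
Every weight is increasing and subadditive.
We put
\[
\|f\|_{j,\omega}=\|\re^{\omega(|D|)}f\|_{H^j}, \qquad \mathscr{X}_T^m=C^0([0,T];H^m)\cap C^1([0,T];H^{m-1}).
\]
The initial data determine $\be,\dot{\be},N,\dot{N}$, and $\bar{N}$ at $t=0$.
We fix an integer $m\geq3$ throughout the paper, and measure the initial oscillation of the tension by
\[
\delta_\ve=\|(N-\bar{N})(0)\|_{m,\omega}+\|\ve\dot{N}(0)\|_{m-1,\omega}.
\]
Our first theorem justifies \eqref{Limit} for as long as its solution is regular.

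\begin{theorem}\label{Th:Conv}
Let $\omega$ be a weight, $M>0$, and let $(\bX,\tau)\in\mathscr{X}_T^m\times C^0([0,T];H^m)$ be a solution of \eqref{Limit} whose initial velocity is not constant.
There exist positive constants $c$ and $C$ with the following property.
Suppose that $(\bx_0^\ve,\bx_1^\ve)\to(\bX,\dot{\bX})|_{t=0}$ in $L^2$ as $\ve\to0$, and that
\begin{equation}\label{Hyp}
\|\be(0)\|_{m,\omega}+\|\dot{\be}(0)\|_{m-1,\omega}\leq M, \qquad \delta_\ve\leq c\,\ve\,\omega(1/\ve).
\end{equation}
Then, for all small $\ve$, the problem \eqref{Eq} has a unique solution $\bx^\ve$ on $[0,T]$ with $(\be,N)\in\mathscr{X}_T^m$.
It satisfies
\[
N\geq C^{-1}, \quad \|\be\|_{H^m}+\|\dot{\be}\|_{H^{m-1}}\leq C, \quad \|N-\bar{N}\|_{H^m}+\|\ve\dot{N}\|_{H^{m-1}}\leq C(\delta_\ve+\ve).
\]
Moreover, $\bx^\ve\to\bX$ in $\mathscr{X}_T^m$ and $\bar{N}\to\tau$ in $C^0([0,T];H^m)$.
\end{theorem}

\begin{remark}\label{Re:Conv}
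{\rm (1)}
The choice $\omega(k)=\log(1+k)$ gives Sobolev spaces and the threshold $\ve|\log\ve|$.
The choice $\omega(k)=\rho k^{1/\gamma}$ gives the Gevrey class of index $\gamma\geq1$ and the threshold $\ve^{1-1/\gamma}$.

\smallskip
{\rm (2)}
Such data exist whenever $\be_0=\bX'(0)$ and $\dot{\bX}'(0)$ satisfy the first inequality in \eqref{Hyp} strictly.
Take $\bx_0^\ve=\bX(0)+\ve^2\bm{Y}$ and $\bx_1^\ve=\dot{\bX}(0)$, where $\bm{Y}'=\tau(0)\be_0-(I-\be_0\otimes\be_0)\bm{c}$.
Since $\int_\T(I-\be_0\otimes\be_0)\rd s$ is positive definite, the constant vector $\bm{c}$ can be chosen to make $\bm{Y}$ periodic.
Then $\delta_\ve=O(\ve)$.
\end{remark}

Tangent data have $N(0)=0$, so that $\delta_\ve$ is not small and there is no positive lower bound for the tension.
The next theorem covers them in the analytic class.

\begin{theorem}\label{Th:Analytic}
Let $\omega(k)=\rho k$ with $0<\rho\leq1$, and let $M>0$.
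There exist positive constants $T$, $C$, and $\ve_0$ such that, if $\ve\leq\ve_0$ and
\[
\|(\be,N)(0)\|_{m,\omega}+\|(\dot{\be},\ve\dot{N})(0)\|_{m-1,\omega}\leq M,
\]
then \eqref{Eq} has a unique solution $\bx^\ve$ on $[0,T]$ satisfying $\|(\be,N)\|_{m,\omega/2}+\|(\dot{\be},\ve\dot{N})\|_{m-1,\omega/2}\leq C$.
If the data converge in $L^2$, then $\bx^\ve$ converges in $\mathscr{X}_T^m$ to the solution of \eqref{Limit} with the limiting data.
In particular, this applies to all real analytic tangent data independent of $\ve$.
\end{theorem}

If $\bx$ solves \eqref{Eq}, then $\bx(s,\sqrt{\ve}\,t)$ solves the same equations with $\ve$ replaced by $\sqrt{\ve}$.
For fixed analytic data with $|\bx_0'|=1$ and arbitrary $\bx_1$, Theorem \ref{Th:Analytic} therefore bounds $\bx^\ve$ and $\sqrt{\ve}\,\dot{\bx}^\ve$ up to a time of order $\sqrt{\ve}$.
The following theorem shows that none of these three results can be improved.
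The examples are planar, and we identify the plane with $\mathbb{C}$.

\begin{theorem}\label{Th:Sharp}
Let $\bX=\re^{\ri(s+t)}$, which solves \eqref{Limit} with $\tau=1$.
In each of the following cases there are smooth solutions $\bx^\ve$ of \eqref{Eq} on intervals $[0,t_\ve]$, analytic in $s$, with the stated properties.
\begin{enumerate}
\item[{\rm (i)}]
Let $\omega(k)=o(k)$ and $\log k=O(\omega(k))$ as $k\to\infty$, and let $T>0$.
The data satisfy the hypotheses of Theorem \ref{Th:Conv} with $c$ replaced by a larger constant, $t_\ve\leq T$, $N\geq\frac12$ on $[0,t_\ve]$, and
\begin{equation}\label{Inflation}
\|\bx^\ve(t_\ve)\|_{H^3}+\|\dot{\bx}^\ve(t_\ve)\|_{H^2}\to\infty \quad\mbox{as}\quad \ve\to0.
\end{equation}
\item[{\rm (ii)}]
Let $\omega(k)=o(k)$.
The data are tangent and converge to $(\bX,\dot{\bX})|_{t=0}$ in $\|\cdot\|_{m,\omega}$, $t_\ve\to0$, and \eqref{Inflation} holds.
\item[{\rm (iii)}]
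Let $\omega(k)=\rho k$ with any $\rho>0$.
The data satisfy $|\bx_0^{\ve\,\prime}|=1$ and converge to $(\re^{\ri s},\re^{\ri s})$ in $\|\cdot\|_{m,\omega}$, $t_\ve=O(\sqrt{\ve})$, and
$\|\bx^\ve(t_\ve)\|_{H^3}+\sqrt{\ve}\,\|\dot{\bx}^\ve(t_\ve)\|_{H^2}\to\infty$.
\end{enumerate}
\end{theorem}

Part (iii) shows that even analyticity gives no uniform bounds for ill-prepared data on a fixed time interval.
The prediction of \cite{DG} is made in every ambient dimension.
Our last theorem shows that in dimension four the predicted limit itself can be wrong.

\begin{theorem}\label{Th:Takens}
Let $\omega(k)=o(k)$ and $\bX_0=(\re^{\ri s},0)\in\mathbb{C}^2=\mathbb{R}^4$.
For $0<\ve<\frac12$ there are real analytic solutions $\bx^\ve:\T\times\mathbb{R}\to\mathbb{R}^4$ of \eqref{Eq} such that $|\bx_0^{\ve\,\prime}|=1$,
\[
\|\bx_0^\ve-\bX_0\|_{m,\omega}+\|\bx_1^\ve+\bX_0\|_{m,\omega}\leq\re^{-1/\ve},
\]
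and $\bx^\ve\to(1-t)\bX_0$ uniformly on $\T\times[0,\frac12]$.
This limit violates the constraint in \eqref{TakensEq}.
\end{theorem}

\begin{remark}\label{Re:Sharp}
{\rm (1)}
The unperturbed data $(\bX_0,-\bX_0)$ give the solution $(1-\ve\sin(t/\ve))\bX_0$, which converges to the circle at rest.
Hence an exponentially small perturbation of the data changes the limit.
We do not know whether Theorem \ref{Th:Takens} holds in $\mathbb{R}^3$.

\smallskip
{\rm (2)}
Theorem \ref{Th:Sharp} rules out convergence in $\mathscr{X}_T^3$, but not in weaker topologies.
It also leaves open whether a particular non-circular motion admits a larger threshold.
\end{remark}

For the inextensible string itself, local solutions with a free end were constructed by Preston \cite{Preston},
and generalized solutions were constructed by \c{S}eng\"{u}l and Vorotnikov \cite{SV} through a parabolic regularization.
Iguchi and Takayama \cite{IT} proved that \eqref{Limit} is locally well-posed on $\T$.
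We use their uniqueness theorem and their two-sided bound for the Green's function of $L$.
As far as we know, no convergence theorem for \eqref{Eq} has been published, even for prepared data.

The finite dimensional theory of strong constraining forces is presented by Bornemann \cite{Bornemann}.
In infinite dimensions, the main example has been the incompressible limit of fluids; see Ebin \cite{Ebin}, Klainerman and Majda \cite{KM},
M\'etivier and Schochet \cite{MS}, and, for analytic and Gevrey norms, Jang, Kukavica, and Li \cite{JKL}.
On the torus or the whole space that problem has uniform Sobolev bounds even for ill-prepared data, in contrast with Theorem \ref{Th:Sharp}.
Several of our tools come from elsewhere.
The relation between Gevrey regularity and an oscillating wave speed, including the separate treatment of low and high frequencies, goes back to
the linear theory of Colombini, De Giorgi, and Spagnolo \cite{CDS}.
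We handle decreasing exponential weights as Levermore and Oliver \cite{LO} do.
Norms built from the fast operator are used in \cite{MS}, and weighted Fourier estimates are standard for Hill's operator; see P\"oschel \cite{Poschel}.
The passage from linear to nonlinear instability by a convergent series follows the idea of Grenier and Nguyen \cite{GN}.

\medskip
The paper is organized in the following way.
In Section \ref{sec:L}, we introduce weighted norms and compare them with norms defined by the spectral calculus of $L$.
In Section \ref{sec:N}, we use this comparison to bound the oscillation of the tension.
In Section \ref{sec:Equiv}, we recover \eqref{Eq} from \eqref{EqE}--\eqref{EqN} and identify the limit of a bounded family of solutions.
Theorems \ref{Th:Conv} and \ref{Th:Analytic} are proved in Section \ref{sec:Conv}, Theorem \ref{Th:Sharp} in Section \ref{sec:Res}, and Theorem \ref{Th:Takens} in Section \ref{sec:Takens}.

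\medskip
\noindent
{\bf Notation}. \
We write $\hat{f}(k)$ for the Fourier coefficients of $f$, $D=-\ri\partial_s$, and $\jb{k}=(1+k^2)^{1/2}$.
The norm and the inner product of $L^2(\T)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|f\|_{H^j}=\|\jb{D}^jf\|$.
Constants $c$ and $C$ may vary from one occurrence to the next.
We write $f\lesssim g$ for $f\leq Cg$, and $f\simeq g$ for $f\lesssim g\lesssim f$.

\section{Weighted norms and the operator $L$}\label{sec:L}
For parameters $\lambda\in[0,1]$ and $J\geq1$, we put
\[
\phi(k)=\min\{|k|,J\}, \qquad g_j(k)=\jb{k}^j\re^{\lambda\phi(k)}, \qquad \tn{f}_j=\|g_j(D)f\|.
\]
For fixed $J$ this norm is equivalent to that of $H^j$, but \emph{all constants below are independent of $\lambda$ and $J$}.
We often write $\phi$ for $\phi(D)$.
Since $\phi$ is subadditive, Young's inequality gives, for integers $j\geq0$,
\begin{equation}\label{Prod}
\tn{fh}_j\lesssim\tn{f}_j\tn{h}_{\max\{j,1\}}, \qquad \tn{fh}_j\lesssim\tn{f}_j\tn{h}_1+\tn{f}_1\tn{h}_j.
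\end{equation}
From $\re^y\leq1+y\re^y$ we also have
\begin{equation}\label{Low}
\tn{f}_j\leq\|f\|_{H^j}+\lambda\tn{f}_{j+1}.
\end{equation}

\begin{lemma}\label{lem:Comm}
With $g=g_{m-1}(D)$, it holds that
\[
|([g,b]f',v)|\lesssim\tn{b}_m\bigl(\|gf\|\|v\|+\lambda\|\phi^{1/2}gf\|\|\phi^{1/2}v\|\bigr).
\]
\end{lemma}

\begin{proof}
The left-hand side is bounded by a multiple of $\sum_{k,l}|l||g(k)-g(l)||\hat{b}(k-l)||\hat{f}(l)||\hat{v}(k)|$.
Suppose that $|k-l|\leq|l|/2$.
Then either $\phi(k)=\phi(l)=J$ or $|l|\leq2\min\{\phi(k),\phi(l)\}$.
In both cases $|l||\phi(k)-\phi(l)|\leq2|k-l|\sqrt{\phi(k)\phi(l)}$, and hence
\[
|l||g(k)-g(l)|\lesssim g_1(k-l)g(l)\bigl(1+\lambda\sqrt{\phi(k)\phi(l)}\bigr).
\]
If $|k-l|>|l|/2$, then $|l||g(k)-g(l)|\lesssim g_m(k-l)g_0(l)$.
We conclude by Young's inequality, since $\|g_1\hat{b}\|_{\ell^1}\lesssim\tn{b}_2$ and $\|g_0\hat{f}\|_{\ell^1}\lesssim\tn{f}_1$.
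\end{proof}

In the rest of this section $L=-\partial_s^2+V$, where
\begin{equation}\label{Adm}
V\geq0, \qquad \|V\|_{L^1}\geq1, \qquad \tn{V}_{m-2}\leq R,
\end{equation}
and constants may depend on $R$.
By \cite[Theorem 1.4]{IT}, the Green's function of $L$ on $\T$ satisfies
\begin{equation}\label{Green}
\|V\|_{L^1}^{-1}\exp\bigl(-\tfrac{\pi}{2}\|V\|_{L^1}\bigr)\leq G(s,\tilde{s})\leq\|V\|_{L^1}^{-1}+\tfrac{\pi}{2}.
\end{equation}

\begin{lemma}\label{lem:Ell}
It holds that $\tn{f}_{j+2}\simeq\tn{Lf}_j$ for $0\leq j\leq m-2$.
\end{lemma}

\begin{proof}
By \eqref{Prod} we have $\tn{Lf}_j\lesssim\tn{f}_{j+2}\lesssim\tn{Lf}_j+\tn{f}_j$.
For any $K\geq1$ we have $\tn{f}_j\leq K^{-2}\tn{f}_{j+2}+\jb{K}^j\re^K\|f\|$, and $\|f\|\lesssim\|Lf\|$ by \eqref{Green}.
It remains to take $K$ large.
\end{proof}

We list the eigenvalues of $L$ in increasing order as $\zeta_0^2,\zeta_1^2,\zeta_{-1}^2,\zeta_2^2,\ldots$, with $\zeta_n>0$, and choose real orthonormal eigenfunctions $\psi_n\in H^m$.
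The min-max principle and \eqref{Green} give $0\leq\zeta_n^2-n^2\lesssim1$ and $\zeta_n\simeq\jb{n}$.
Put $d(k,n)=||k|-|n||$ and $\varrho=g_{m-2}$.
The function $\varrho$ is increasing in $|k|$ and satisfies $\varrho(k+l)\lesssim\varrho(k)\varrho(l)$.

\begin{lemma}\label{lem:Eig}
It holds that $\varrho(d(k,n))|\hat{\psi}_n(k)|\lesssim\jb{d(k,n)}^{-2}$ for all $k,n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
The sum $\Sigma_n=\sum_k\varrho(d(k,n))|\hat{\psi}_n(k)|$ is finite, because $\psi_n\in H^m$.
From $(k^2-\zeta_n^2)\hat{\psi}_n=-\hat{V}*\hat{\psi}_n$ and $d(k,n)\leq|k-l|+d(l,n)$, we obtain
\[
|k^2-\zeta_n^2|\,\varrho(d(k,n))|\hat{\psi}_n(k)|\lesssim\Sigma_n.
\]
If $K$ is large and $d(k,n)\geq K$, then $|k^2-\zeta_n^2|\geq\frac12d(k,n)^2$.
Since also $|\hat{\psi}_n|\leq1$, summation gives $\Sigma_n\leq C(K)+CK^{-1}\Sigma_n$.
Thus $\Sigma_n\lesssim1$, and the lemma follows.
\end{proof}

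We now put $h_j(\zeta)=\zeta^j\re^{\lambda\phi(\zeta)}$ and $[f]_{j,V}=\|h_j(\sqrt{L})f\|$.
This norm is non-decreasing in $\lambda$.

\begin{proposition}\label{prop:Spec}
We have $[f]_{j,V}\simeq\tn{f}_j$ for $0\leq j\leq m$.
If $\tilde{V}$ also satisfies \eqref{Adm}, then
\[
\bigl|[f]_{j,V}^2-[f]_{j,\tilde{V}}^2\bigr|\lesssim\tn{V-\tilde{V}}_{m-2}\tn{f}_j^2 \quad\mbox{for}\quad j=m-1,m.
\]
\end{proposition}

\begin{proof}
Put $f_n=(f,\psi_n)$.
Since $h_j(\zeta_n)\simeq g_j(n)$, we have $[f]_{j,V}^2\simeq\sum_ng_j(n)^2f_n^2$.
For $j\leq m-2$, both $g_j(k)/g_j(n)$ and its inverse are $O(\varrho(d(k,n)))$.
By Lemma \ref{lem:Eig} and Schur's test, the matrix $(\hat{\psi}_n(k))$ and its adjoint are therefore bounded on $\ell^2$ with weight $g_j$.
This proves the equivalence for $j\leq m-2$.
The other two cases follow from $[f]_{j,V}=[Lf]_{j-2,V}$ and Lemma \ref{lem:Ell}.

We mark with a tilde the objects associated with $\tilde{V}$, and put $W=V-\tilde{V}$ and
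\[
B_{nl}=(W\psi_n,\tilde{\psi}_l)=(\zeta_n^2-\tilde{\zeta}_l^2)(\psi_n,\tilde{\psi}_l).
\]
By Lemma \ref{lem:Eig},
\[
\varrho(d(n,l))|B_{nl}|\lesssim\sum_{k,k'}\jb{d(k,n)}^{-2}(\varrho|\hat{W}|)(k-k')\jb{d(k',l)}^{-2}.
\]
Hence the $\ell^2$ norm of the left-hand side with respect to either index is $O(\tn{W}_{m-2})$, uniformly in the other index.
We have
\begin{equation}\label{Double}
[f]_{j,V}^2-[f]_{j,\tilde{V}}^2=\sum_{n,l}\bigl(h_j(\zeta_n)^2-h_j(\tilde{\zeta}_l)^2\bigr)(\psi_n,\tilde{\psi}_l)f_n\tilde{f}_l.
\end{equation}
By symmetry it suffices to treat the terms with $|n|\geq|l|$.
Writing $d=d(n,l)$, we claim that
\[
\bigl|h_j(\zeta_n)^2-h_j(\tilde{\zeta}_l)^2\bigr||(\psi_n,\tilde{\psi}_l)|
\lesssim\frac{g_j(n)^2}{\jb{n}\jb{d}}|B_{nl}|\lesssim\frac{g_j(n)g_j(l)}{\jb{l}}\varrho(d)|B_{nl}|.
\]
For bounded $d$, the first inequality holds because the derivative of $h_j^2$ with respect to $\zeta^2$ is $O(h_j^2/\zeta)$.
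For large $d$ we have $|\zeta_n^2-\tilde{\zeta}_l^2|\simeq\jb{n}\jb{d}$, so it holds even with the sum of the two squares in place of their difference.
The second inequality follows from $\jb{n}\lesssim\jb{l}\jb{d}$ and $1\leq j\leq m$.
The Cauchy--Schwarz inequality, first in $n$ and then in $l$, now gives the desired bound.
The same computation shows that the two double series in \eqref{Double} converge absolutely, which justifies that identity.
\end{proof}

\section{Estimates for the oscillation of the tension}\label{sec:N}
In this section $(\be,N)\in\mathscr{X}_T^m$ solves \eqref{EqN} together with
\begin{equation}\label{EqP}
\ddot{\be}=P(a\be''+\bF),
\end{equation}
where $P$ is either the identity or the projection $P_J$ onto the frequencies $|k|\leq J$.
We do not assume that $|\be|=1$.
The parameter $\lambda=\lambda(t)\in[0,1]$ is a smooth non-increasing function, and we put
\[
S(t)=\tn{N-\bar{N}}_m+\tn{\ve\dot{N}}_{m-1}.
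\]

\begin{proposition}\label{prop:N}
Suppose that $\tn{\be}_m+\tn{\dot{\be}}_{m-1}\leq R$, $\|\be'\|\geq1$, and $S\leq R'$ on $[0,T]$.
There exist constants $C=C(R)$ and $C'=C'(R,R')$ such that, for $\ve\leq1/C'$,
\[
S(t)\leq C\re^{C't}(S(0)+C'\ve) \quad\mbox{for}\quad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Put $V=|\be'|^2$.
By \eqref{Prod} and Lemma \ref{lem:Ell}, we have $\tn{V}_{m-1}+\tn{\dot{V}}_{m-2}+\tn{\bar{N}}_m\leq C$, and so $\tn{N}_m\leq C'$.
For small $\ve$, a Neumann series bounds $\tn{\nu^{-1}}_m$.
Since $\ddot{\nu}=\ve^2\ddot{N}$, the equations give $\tn{\ddot{\be}}_{m-2}+\tn{\ddot{\nu}}_{m-2}\leq C'$.
Differentiating \eqref{EqP} in $t$, we then obtain
\[
\tn{\partial_t^3\be}_{m-3}\leq C'(1+\tn{\dot{N}}_{m-1})\leq C'(1+S/\ve).
\]
We apply Lemma \ref{lem:Ell} to
\[
L\partial_t\bar{N}=2\dot{\be}\cdot\ddot{\be}-\dot{V}\bar{N}, \qquad
L\partial_t^2\bar{N}=2|\ddot{\be}|^2+2\dot{\be}\cdot\partial_t^3\be-2\dot{V}\partial_t\bar{N}-\ddot{V}\bar{N},
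\]
and get $\tn{\partial_t\bar{N}}_m\leq C'$ and $\tn{\partial_t^2\bar{N}}_{m-1}\leq C'(1+S/\ve)$.
Thus $w=N-\bar{N}$ satisfies
\[
\ve^2\ddot{w}+Lw=\ve f, \qquad f=\ve(N|\dot{\be}|^2-\partial_t^2\bar{N}), \qquad \tn{f}_{m-1}\leq C'(\ve+S).
\]

Define the continuous function $Z=([w]_{m,V}^2+[\ve\dot{w}]_{m-1,V}^2)^{1/2}$.
Proposition \ref{prop:Spec} gives $Z\leq CS+C'\ve$ and $S\leq CZ+C'\ve$.
Fix $t_0$ and write the equation as
\[
\ve^2\ddot{w}+L(t_0)w=\ve f+(V(t_0)-V)w.
\]
The homogeneous equation preserves the norm defining $Z$ when $V$ and $\lambda$ are frozen at $t_0$.
By Duhamel's formula, this frozen norm increases on $[t_0,t_0+h]$ by at most $Ch\tn{f(t_0)}_{m-1}+o(h)$, since $f,V\in C^0([0,T];H^{m-1})$.
Replacing $V(t_0)$ by $V(t_0+h)$ multiplies the norm by at most $1+Ch$, again by Proposition \ref{prop:Spec}.
Replacing $\lambda(t_0)$ by $\lambda(t_0+h)$ does not increase it.
Hence the upper right derivative of $Z$ is at most $C'(Z+\ve)$, and Gronwall's inequality completes the proof.
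\end{proof}

\section{Recovery of the string and of its limit}\label{sec:Equiv}
We will construct solutions of \eqref{EqE}--\eqref{EqN} without imposing $|\be|=1$.
The next lemma returns to the original problem.

\begin{lemma}\label{lem:Equiv}
Let $(\be,N)\in\mathscr{X}_T^m$ solve \eqref{EqE}--\eqref{EqN}, with $\nu>0$ and with the initial values determined by $(\bx_0^\ve,\bx_1^\ve)$.
Suppose either that $N>0$, or that $(\be,N,\dot{\be},\dot{N})$ is bounded in $\|\cdot\|_{0,\omega}$ for some $\omega(k)=\rho k$.
Then the solution $\bx$ of $\ddot{\bx}=(N\be)'$ with data $(\bx_0^\ve,\bx_1^\ve)$ satisfies $\bx'=\nu\be$ and solves \eqref{Eq}.
\end{lemma}

\begin{proof}
The function $h=|\be|^2-1$ has zero Cauchy data and satisfies
\[
\ddot{h}=ah''+2\nu^{-1}(N'h'-\dot{\nu}\dot{h})+2(a|\be'|^2-|\dot{\be}|^2)h.
\]
Thus $h=0$.
This follows from the usual energy estimate in the first case, and from the uniqueness part of the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} in the second.
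Moreover, \eqref{EqE} and \eqref{EqN} imply $\partial_t^2(\nu\be)=(N\be)''=\ddot{\bx}'$, so that $\bx'=\nu\be$.
\end{proof}

\begin{lemma}\label{lem:Compact}
Let $\bx^\ve$ be solutions of \eqref{Eq} on $[0,T]$ for which $\|(\be,N)\|_{H^m}+\|(\dot{\be},\ve\dot{N})\|_{H^{m-1}}$ is uniformly bounded, and whose data converge in $L^2$.
Then $\bx^\ve\to\bX$ in $\mathscr{X}_T^m$, $\be\to\bX'$ in $\mathscr{X}_T^{m-1}$, and $\bar{N}\to\tau$ in $C^0([0,T];H^m)$,
where $(\bX,\tau)$ is the solution of \eqref{Limit} with the limiting data.
\end{lemma}

\begin{proof}
The functions $\bx^\ve$, $\dot{\bx}^\ve$, and $\ddot{\bx}^\ve$ are bounded in $H^{m+1}$, $H^m$, and $H^{m-1}$, respectively.
Along a subsequence, $\bx^\ve\to\bX$ in $\mathscr{X}_T^m$ by the Arzel\`a--Ascoli theorem, and $N\to\tau$ weakly-$*$ in $L^\infty(0,T;H^m)$.
Since $\nu\to1$ in $\mathscr{X}_T^m$, we have $\be\to\bX'$ in $\mathscr{X}_T^{m-1}$.
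Passing to the limit in \eqref{Eq} and \eqref{EqN} in the sense of distributions, we obtain \eqref{Limit} and $-\tau''+|\bX''|^2\tau=|\dot{\bX}'|^2$.
Wirtinger's inequality gives $\|\bX''\|\geq\|\bX'\|=\sqrt{2\pi}$.
Lemma \ref{lem:Ell} with $\lambda=0$ then shows that $\bar{N}\to\tau$ in $C^0([0,T];H^m)$.
Solutions of \eqref{Limit} in this class are unique by \cite[Theorem 1.1]{IT}; for a constant initial velocity, see the paragraph preceding that theorem.
Hence the whole family converges.
\end{proof}

\section{Convergence to the inextensible string}\label{sec:Conv}
\begin{proof}[Proof of Theorem \ref{Th:Conv}]
{\bf Setting of the continuity argument}.
For fixed $\ve$ and $N>0$, the equations \eqref{EqE}--\eqref{EqN} form a diagonal system of quasilinear wave equations.
By the classical theory \cite{HKM}, it has a unique local solution in $\mathscr{X}^m$.
This solution continues as long as its norm stays bounded and $N$ stays bounded below by a positive constant.

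Let $R$, $K$, and $c$ be constants, to be chosen in this order, and put
\[
\delta=c\,\ve\,\omega(1/\ve), \qquad J=1/\ve, \qquad \lambda(t)=\delta(\re^{K(T-t)}-1).
\]
Then $\dot{\lambda}=-K(\lambda+\delta)$, and $\ve\leq\delta\leq c\,\omega(1)$ for small $\ve$.
We denote by $C_0$ constants depending only on $m,M,T$, and $\bX$, and by $C_1$ constants that may also depend on $R$.
We will take $c$ so small that $c\,\re^{KT}\leq1$ and that $\lambda R$, $|\dot{\lambda}|$, and $C_1\delta$ are small.
By concavity $\ve\,\omega(1/\ve)\phi(k)\leq\omega(|k|)$, so that $\lambda(0)\phi(k)\leq\omega(|k|)$.
At $t=0$ we therefore have $\tn{\be}_m+\tn{\dot{\be}}_{m-1}\leq M$ and $S\leq\delta_\ve\leq\delta$.

By \cite[Lemma 4.3]{IT}, $\|\dot{\bX}'(t)\|$ is at least the $L^2$ distance from $\dot{\bX}(0)$ to the constants.
We can thus fix $\eta\in(0,1]$ with $\|\dot{\bX}'\|\geq2\eta$ on $[0,T]$.
Consider the inequalities
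\begin{align}
\label{Boot1}
&\|\be-\bX'\|_{H^{m-1}}+\|\dot{\be}-\dot{\bX}'\|_{H^{m-2}}\leq\eta, \\
\label{Boot2}
&\tn{\be}_m+\tn{\dot{\be}}_{m-1}\leq R, \qquad S\leq1.
\end{align}
They hold strictly at $t=0$ if $R>M$ and $\ve$ is small.
Indeed, the left-hand side of \eqref{Boot1} at $t=0$ tends to zero by interpolation.

\medskip
{\bf Bounds for the coefficients}.
Suppose that \eqref{Boot1} and \eqref{Boot2} hold on an interval starting at $t=0$.
Then $\|\be'\|\geq\sqrt{2\pi}-1\geq1$ and $\|\dot{\be}\|\geq\eta$.
By \eqref{Low}, we have $\tn{\be}_{m-1}+\tn{\dot{\be}}_{m-2}\leq C_0$.
Lemma \ref{lem:Ell} and the lower bound in \eqref{Green} now give
\[
\bar{N}\geq C_0^{-1}, \qquad \tn{(\bar{N},N,a)}_m\leq C_0.
\]
It follows that $\|\ddot{\be}\|\leq C_0$ and $\|L\partial_t\bar{N}\|_{L^1}\leq C_0$.
Hence $\|\partial_t\bar{N}\|_{L^\infty}\leq C_0$ by \eqref{Green}.
Proposition \ref{prop:N} gives
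\begin{equation}\label{EstS}
S\leq C_1(\delta_\ve+\ve)\leq2C_1\delta\leq\tfrac12.
\end{equation}
In particular $N\geq C_0^{-1}$; at $t=0$, this is the positivity needed for local existence.
The function $b=a-\bar{N}=N-\bar{N}-\ve^2N^2/\nu$ satisfies
\[
\tn{b}_m\leq C_1\delta, \qquad \|\dot{b}\|_{L^\infty}\leq C_1\delta/\ve.
\]

\medskip
{\bf Energy estimate}.
We include the oscillating coefficient $b$ in the energy only at high frequencies.
Let $\Pi$ be the projection onto $|k|>1/\ve$, and put
\[
A=\bar{N}+\Pi b\Pi, \qquad g=g_{m-1}(D), \qquad \bu=g\be', \qquad \bv=g\dot{\be},
\]
\[
E=1+\|\bv\|^2+(A\bu,\bu), \qquad Q=\|\phi^{1/2}\bu\|^2+\|\phi^{1/2}\bv\|^2.
\]
Since $C_0^{-1}\leq A\leq C_0$ and $|\be|=1$, the quantity $E^{1/2}$ is equivalent to $\tn{\be}_m+\tn{\dot{\be}}_{m-1}$ with constants $C_0$.
From $\dot{\bu}=\dot{\lambda}\phi\bu+\bv'$ and $\dot{\bv}=\dot{\lambda}\phi\bv+a\bu'+[g,a]\be''+g\bF$, we obtain, after the usual mollification,
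\begin{align*}
\tfrac12\dot{E}
&=\dot{\lambda}\bigl(\|\phi^{1/2}\bv\|^2+(A\phi\bu,\bu)\bigr)+\tfrac12(\dot{A}\bu,\bu) \\
&\quad+(a\bu'-(A\bu)',\bv)+([g,a]\be''+g\bF,\bv).
\end{align*}
We estimate the four terms in turn.

Since $|\phi(k)^{1/2}-\phi(l)^{1/2}|\phi(l)^{1/2}\leq|k-l|$, the operator $[A,\phi^{1/2}]\phi^{1/2}$ has norm at most $C_0$ on $L^2$.
As $-1\leq\dot{\lambda}\leq0$, the first term is at most $C_0^{-1}\dot{\lambda}Q+C_0E$.
Since $\|\Pi\bu\|^2\leq\ve Q$, the second term is at most $C_0E+C_1\delta Q$.
For the third term, we write
\[
a\bu'-(A\bu)'=(b-\Pi b\Pi)\bu'-(\bar{N}'+\Pi b'\Pi)\bu.
\]
The Fourier matrix of $b-\Pi b\Pi$ is $\hat{b}(k-l)$ restricted to the set $\min\{|k|,|l|\}\leq J$.
On this set
\begin{equation}\label{Freq}
|l|\leq\sqrt{\phi(k)\phi(l)}+|k-l|.
\end{equation}
Hence the third term is at most $C_1\delta(Q+E)+C_0E$.
Finally, \eqref{Prod} and $\tn{(\be',\dot{\be})}_1\leq C_0$ give $\tn{\bF}_{m-1}\leq C_0E^{1/2}$.
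By Lemma \ref{lem:Comm}, the fourth term is then at most $C_0(E+\lambda Q)$.

Using $C_1\delta\leq1$, we conclude that
\[
\dot{E}\leq\bigl(-C_0^{-1}K(\lambda+\delta)+C_0\lambda+C_1\delta\bigr)Q+C_0E.
\]
If $K$ is large in terms of $R$, then $\dot{E}\leq C_0E$, and so $\tn{\be}_m+\tn{\dot{\be}}_{m-1}\leq C_0$.
This last constant does not depend on $R$.
We fix $R$ larger than twice this constant, then $K$, and then $c$.
Together with \eqref{EstS}, this improves both inequalities in \eqref{Boot2}.

\medskip
{\bf Conclusion}.
Let $[0,T_\ve]\subset[0,T]$ be the largest interval on which the solution exists and satisfies \eqref{Boot1} and \eqref{Boot2}.
If $T_\ve<T$, then equality must hold in \eqref{Boot1} at $t=T_\ve$.
Suppose that this happens along a sequence $\ve\to0$ with $T_\ve\to T_*$.
The left-hand side of \eqref{Boot1} is equicontinuous in $t$, because $\|\dot{\be}\|_{H^{m-1}}+\|\ddot{\be}\|_{H^{m-2}}\leq C_1$.
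It tends to zero at $t=0$, and also at every $t<T_*$ by Lemmas \ref{lem:Equiv} and \ref{lem:Compact}.
Hence its value at $T_\ve$ tends to zero, which is a contradiction.
Thus $T_\ve=T$ for small $\ve$, and the same two lemmas give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Analytic}]
For a large integer $J$, we solve \eqref{EqN} and \eqref{EqP} with $P=P_J$, applying $P_J$ to the data of $\be$.
This system is semilinear.
It has a local solution in $\mathscr{X}^m$, which continues while its norm is bounded and $\nu\geq\frac12$.
The original data satisfy $|\be|=1$ and $\int_\T\nu\be\,\rd s=0$, so the mean of $\be(0)$ is $O(\ve^2)$.
By Wirtinger's inequality, $\|P_J\be'(0)\|\geq2$ for small $\ve$ and large $J$.

Take $\lambda=\rho-Kt$ and $R=2M$.
Lemma \ref{lem:Ell} gives $S(0)\leq S_0$, with $S_0$ depending only on $M$.
Put $R'=2C(R)(S_0+1)$, where $C(R)\geq1$ is the constant in Proposition \ref{prop:N}.
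Suppose that the hypotheses of that proposition hold on some interval, and let $C'$ denote constants depending on $R$ and $R'$.
Put
\[
E=\tn{\be}_m^2+\tn{\dot{\be}}_{m-1}^2, \qquad Q=\tn{\phi^{1/2}\be}_m^2+\tn{\phi^{1/2}\dot{\be}}_{m-1}^2.
\]
With $g$, $\bu$, and $\bv$ as above, we have
\[
\tfrac12\dot{E}=-KQ+(g_m(D)\be,g_m(D)\dot{\be})+(a\bu'+[g,a]\be''+g\bF,\bv).
\]
All frequencies of $\be$ satisfy $|k|=\phi(k)$.
Hence \eqref{Freq} and Lemma \ref{lem:Comm} bound the last two terms by $C'(Q+E)$, whatever the sign of $a$.
We choose $K=C'$ and obtain $E\leq M^2\re^{2C't}$.
Together with Proposition \ref{prop:N} and $\|\be'(t)\|\geq2-Rt$, this shows that all three hypotheses remain strict on $[0,T]$,
provided that $T\leq\rho/(2K)$ and $\ve$ are small in terms of $M$ and $\rho$.
The approximate solutions therefore exist on $[0,T]$, with bounds independent of $J$ and $\ve$.

For fixed $\ve$, a subsequence converges in $\mathscr{X}_T^{m-1}$ to a solution of \eqref{EqE}--\eqref{EqN} as $J\to\infty$.
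Fatou's lemma gives the asserted bound.
Uniqueness follows from \cite{Nishida}, and the other assertions follow from Lemmas \ref{lem:Equiv} and \ref{lem:Compact}.
\end{proof}

\section{Parametric resonance}\label{sec:Res}
For a planar motion we write $\be=\re^{\ri\theta}$, $q=\theta'$, and $p=\dot{\theta}$.
In the fast time $\sigma=t/\ve$, the system \eqref{EqE}--\eqref{EqN} becomes
\begin{equation}\label{Planar}
\begin{cases}
\partial_\sigma q=\ve p', \\
\nu\,\partial_\sigma p=\ve Nq'+2\ve N'q-2\ve^2p\,\partial_\sigma N, \\
\partial_\sigma^2N=N''-q^2N+\nu p^2.
\end{cases}
\end{equation}
It has the circular solutions $q=1$, $p=p_c=\ell\nu_c^{-2}$, $N=N_c(\sigma)$, where $\ell$ is a constant, $\nu_c=1+\ve^2N_c$, and
$\partial_\sigma^2N_c+N_c=\ell^2\nu_c^{-3}$.
We consider three of them.
\begin{enumerate}
\item[(A)] $\ell=1$, $N_c(0)=1-\delta$, and $\partial_\sigma N_c(0)=0$, where $\delta$ and $\ve/\delta$ are small.
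\item[(B)] The same with $\delta=1$. The corresponding data are $(\re^{\ri s},\ri\re^{\ri s})$.
\item[(C)] $\ell=0$ and $N_c=\sin\sigma$. The corresponding data are $(\re^{\ri s},\ve\re^{\ri s})$. Here we put $\delta=1$.
\end{enumerate}
In this section $\ve$ is small, and constants are independent of $\ve$ and $\delta$.
The function $N_c$ is periodic, and $y=\partial_\sigma N_c$ solves $\partial_\sigma^2y+(1+O(\ve^2))y=0$.
By Sturm's comparison theorem, the period is $\Lambda=2\pi+O(\ve^2)$.
Moreover, $a_c=N_c/\nu_c$ equals $a_*+O(\ve^2)$ in $C^1([0,\Lambda])$, where $a_*=1-\delta\cos\sigma$ in (A) and (B), and $a_*=\sin\sigma$ in (C).

\subsection{The transverse modes}
Let $R_\beta(\sigma,\sigma_0)$ be the propagator of the ordinary differential system
\begin{equation}\label{Hill}
\partial_\sigma q=\ri\beta p, \qquad \partial_\sigma p=\ri\beta a_cq.
\end{equation}
This system is conjugate to a real one, and $\det R_\beta=1$.

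\begin{lemma}\label{lem:Hill}
In each of the three cases there are a constant $\vartheta\in(0,1)$, an integer $k\simeq1/\ve$, a number $\mu\simeq\delta$, and a function $\chi$ with $|\chi|\leq C$,
such that the following hold for $\beta=\ve k$.
\begin{enumerate}
\item[{\rm (a)}] $R_\beta(\sigma,0)=B(\sigma)\operatorname{diag}(\re^{\mu\sigma},\re^{-\mu\sigma})B(0)^{-1}$, where $|B|+|B^{-1}|\leq C$.
\item[{\rm (b)}] For integers $n\geq2$ and $|j|\leq n$, and for $\sigma\geq\sigma_0$,
\[
|R_{j\beta}(\sigma,\sigma_0)|\leq C\exp\bigl(n\{\vartheta\mu(\sigma-\sigma_0)+\chi(\sigma)-\chi(\sigma_0)\}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Case (A)}.
For any $\beta$, the variables $y_\pm=a_c^{1/4}q\pm a_c^{-1/4}p$ satisfy
\[
\partial_\sigma y_\pm=\pm\ri\beta\sqrt{a_c}\,y_\pm+ry_\mp, \qquad r=\frac{\partial_\sigma a_c}{4a_c}.
\]
On $[0,\Lambda]$ we have $r=\frac{\delta}{4}\sin\sigma+O(\delta^2)$, so that $\int_0^\Lambda|r|\rd\sigma=\delta+O(\delta^2)$.
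Hence, uniformly in $\beta$, solutions grow at most at the exponential rate $\frac{\delta}{2\pi}(1+O(\delta))$.

Take $k=\lfloor1/(2\ve)\rfloor$.
The phase $\Theta(\sigma)=\beta\int_0^\sigma\sqrt{a_c}$ equals $\sigma/2+O(\delta)$ on $[0,\Lambda]$, and $\Theta(\Lambda)=\pi+O(\delta^2+\ve)$.
One Picard iteration for $\re^{\mp\ri\Theta}y_\pm$ shows that the monodromy matrix in the variables $y_\pm$ is
\[
-I-\frac{\pi\delta}{4}\begin{pmatrix}0&-\ri\\ \ri&0\end{pmatrix}+O(\delta^2+\ve).
\]
Its eigenvectors are almost orthogonal, and its eigenvalues are $-\re^{\pm\mu\Lambda}$ with $\mu=\frac{\delta}{8}(1+O(\delta+\ve/\delta))$.
This gives (a).
Since $\frac{1}{2\pi}<\frac{3}{16}$, (b) holds with $\vartheta=\frac34$ and $\chi=0$.

\medskip
{\bf Cases (B) and (C)}.
Let $\kappa(\sigma)$ be a smooth positive periodic function.
Differentiating $\kappa|q|^2+\kappa^{-1}|p|^2$, we obtain
\begin{equation}\label{High}
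|R_\beta(\sigma,\sigma_0)|\leq C_\kappa\exp\Bigl(C_\kappa(\sigma-\sigma_0)+|\beta|\int_{\sigma_0}^\sigma\Gamma\Bigr), \qquad \Gamma=\tfrac12|\kappa-a_c/\kappa|.
\end{equation}
Let $\mu_*(\beta)\geq0$ be the Floquet exponent of \eqref{Hill} with $a_c$ replaced by $a_*$, that is, of $\partial_\sigma^2y+\beta^2a_*y=0$.
It is continuous in $\beta$.
We use \eqref{High} for $a_*$ with $\kappa=(a_*^2+\eta)^{1/4}$, and let $\eta\to0$.
This gives
\[
\limsup_{\beta\to\infty}\frac{\mu_*(\beta)}{\beta}\leq\Gamma_\infty:=\frac{1}{2\pi}\int_0^{2\pi}\sqrt{\max\{-a_*,0\}}\,\rd\sigma.
\]
The trace of the monodromy matrix is $\Delta(\beta)=2-2\pi\beta^2\int_0^{2\pi}a_*\rd\sigma+O(\beta^4)$.
Since $\int_0^{2\pi}a_*\rd\sigma\geq0$, we have $\mu_*(\beta)=O(\beta^2)$ as $\beta\to0$.

We claim that $\mu_*(\beta)>\Gamma_\infty\beta$ for some $\beta>0$.
For this purpose we may translate $a_*$ to $\cos\sigma$ in case (C), so that $a_*$ is even in both cases.
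Then $\Delta=4y_1(\pi)\partial_\sigma y_2(\pi)-2$, where $y_1$ and $y_2$ are the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $\sigma=0$.

In case (B), let $\beta_1$ and $\beta_2$ be the first positive zeros of $y_1(\pi)$ and $\partial_\sigma y_2(\pi)$.
Their squares are the minima of $\int_0^\pi|\partial_\sigma y|^2/\int_0^\pi a_*y^2$ under the conditions $y(\pi)=0$ and $y(0)=0$, respectively.
The first minimizer is positive and decreasing, while $a_*$ is increasing on $[0,\pi]$.
Reflecting this minimizer therefore shows that $\beta_2<\beta_1$.
For $\beta$ slightly larger than $\beta_2$ we get $\Delta<-2$, which proves the claim because $\Gamma_\infty=0$.

In case (C), there is one simple turning point in $(0,\pi)$.
Put $\Theta=\beta\int_0^{\pi/2}\sqrt{\cos\sigma}\,\rd\sigma=\pi\Gamma_\infty\beta$.
The Airy approximation \cite[Chapter 11, Section 3]{Olver} gives, as $\beta\to\infty$,
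\[
y_1(\pi)=\re^\Theta\bigl(\cos(\Theta+\tfrac{\pi}{4})+o(1)\bigr), \qquad \partial_\sigma y_2(\pi)=\re^\Theta\bigl(\sin(\Theta+\tfrac{\pi}{4})+o(1)\bigr).
\]
For large $\Theta\in\pi\mathbb{Z}$ we get $2\pi\mu_*(\beta)=2\Theta+\log2+o(1)$, which again proves the claim.

It follows that $\mu_*(\beta)/\beta$ attains its maximum on $(0,\infty)$, that this maximum exceeds $\Gamma_\infty$, and that there is a largest maximum point $\beta_*$.
Take $k=\lfloor\beta_*/\ve\rfloor$.
For each fixed $j$, the matrix $R_{j\beta}(\Lambda,0)$ converges as $\ve\to0$ to the monodromy matrix for $a_*$ and $j\beta_*$.
This gives (a), with $\mu\to\mu_*(\beta_*)>0$.

To prove (b), we fix a small $\eta$ and rescale $\kappa$ to the period $\Lambda$.
The mean $\bar{\Gamma}$ of $\Gamma$ then satisfies $\beta\bar{\Gamma}\leq\vartheta_0\mu$ with a constant $\vartheta_0<1$.
Put $\chi(\sigma)=\beta\int_0^\sigma(\Gamma-\bar{\Gamma})$.
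Since $\Gamma\geq0$, the estimate \eqref{High} gives (b) for all $n$ larger than some $n_0$ and all $\vartheta\geq(1+\vartheta_0)/2$.
For the finitely many pairs with $2\leq n\leq n_0$ and $|j|\leq n$, the choice of $\beta_*$ gives $\mu_*(j\beta_*)<n\mu_*(\beta_*)$.
For these pairs, (b) follows from the convergence of the monodromy matrices if $\vartheta$ is close enough to $1$.
\end{proof}

\subsection{Nonlinear instability}
\begin{proposition}\label{prop:Inst}
Consider one of the cases {\rm (A)}, {\rm (B)}, and {\rm (C)}, and let $k$ be as in Lemma \ref{lem:Hill}.
For every $\alpha\in(0,\ve^2]$ there is a smooth solution $\bx$ of \eqref{Eq} with mean zero, analytic in $s$, on an interval $[0,t_*]$, such that
\[
t_*\leq C\frac{\ve}{\delta}\log\frac{1}{\alpha}, \qquad \|\bx'''(t_*)\|+\|\dot{\bx}''(t_*)\|\geq c\,\frac{\delta}{\ve}.
\]
At $t=0$, the functions $N$ and $\dot{N}$ agree with those of the circular solution,
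while $\theta$ and $\dot{\theta}$ differ from those of the circular solution by combinations of $\re^{\pm\ri ks}$ with coefficients $O(\alpha)$.
In case {\rm (A)} we have $N\geq\frac12$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
{\bf Separation of the two kinds of waves}.
Put $\tilde{q}=q-1$, $\tilde{p}=p-p_c$, $\tilde{N}=N-N_c$, and
\[
v=\partial_\sigma\tilde{N}, \qquad w=\jb{D}\tilde{N}-2\jb{D}^{-1}(\nu_cp_c\tilde{p}-N_c\tilde{q}).
\]
We look for a real $2\pi/k$-periodic function $U=(\tilde{q},\tilde{p},w,v)$ in which $\tilde{q}$ has mean zero.
Let $|U|_{\mathcal{A}}$ be the $\ell^1$ norm of its Fourier coefficients.
This is an algebra norm, and it controls $\tilde{N}$ and $\tilde{N}'$.
The system \eqref{Planar} takes the form
\begin{equation}\label{EqU}
\partial_\sigma U=\mathcal{L}_0U+\ve\mathcal{L}_1U+\sum_{r\geq2}\bigl\{\mathcal{Q}_r(U,\ldots,U)+\tilde{\mathcal{Q}}_r(U,\ldots,U,\ve U')\bigr\},
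\end{equation}
where
\[
\mathcal{L}_0U=(\ve\tilde{p}',\ \ve a_c\tilde{q}',\ \jb{D}v,\ -\jb{D}w).
\]
The $r$-linear maps $\mathcal{Q}_r$ and $\tilde{\mathcal{Q}}_r$ are obtained by expanding $\nu^{-1}$ in powers of $\tilde{N}$.
They consist of products and Fourier multipliers, and have norms at most $C^r$.

The operator $\mathcal{L}_1$ is a uniformly bounded Fourier multiplier.
This is clear for the components $\tilde{q}$, $\tilde{p}$, and $v$.
For the remaining one we have
\[
\partial_\sigma w=\jb{D}v-2\jb{D}^{-1}\bigl(\partial_\sigma(\nu_cp_c)\tilde{p}+\nu_cp_c\,\partial_\sigma\tilde{p}-\ve N_c\tilde{p}'-(\partial_\sigma N_c)\tilde{q}\bigr).
\]
Here $\partial_\sigma(\nu_cp_c)=O(\ve^2)$, and the linear part of $\jb{D}^{-1}\partial_\sigma\tilde{p}$ is $O(\ve|U|_{\mathcal{A}})$.
Also $|\jb{D}^{-1}\tilde{q}|_{\mathcal{A}}\leq k^{-1}|\tilde{q}|_{\mathcal{A}}$, because the frequencies of $\tilde{q}$ are non-zero multiples of $k$.

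\medskip
{\bf The growing mode}.
Let $U_1$ be the real solution of $\partial_\sigma U=(\mathcal{L}_0+\ve\mathcal{L}_1)U$ with frequencies $\pm k$ and the following initial values:
$\tilde{N}=v=0$, and the $k$-th Fourier coefficient of $(\tilde{q},\tilde{p})$ is $\alpha$ times the first column of $B(0)$.
At time $\sigma$, we apply $B(\sigma)^{-1}$ to the $k$-th coefficient of $(\tilde{q},\tilde{p})$.
Let $\xi$ be the first component of the result.
Let $\xi_\perp$ be the vector formed by its second component and the $k$-th coefficients of $w$ and $v$.
By Lemma \ref{lem:Hill} (a) and the skew-symmetry of the second block of $\mathcal{L}_0$,
\[
|\partial_\sigma\xi-\mu\xi|\leq C\ve(|\xi|+|\xi_\perp|), \qquad \partial_\sigma|\xi_\perp|\leq C\ve(|\xi|+|\xi_\perp|).
\]
Initially $\xi=\alpha$ and $\xi_\perp=O(\ve\alpha)$.
Since $\ve/\mu$ is small, the inequality $|\xi_\perp|\leq|\xi|$ persists, and hence $|\partial_\sigma\log|\xi|-\mu|\leq C\ve$.

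Put $Y=|\xi|\re^\chi$, so that $|U_1|_{\mathcal{A}}\leq c_1Y$ with a constant $c_1$.
On functions with frequencies at most $nk$, where $n\geq2$, the propagator of $\mathcal{L}_0$ satisfies the bound in Lemma \ref{lem:Hill} (b).
Indeed, its second block is unitary and is covered by the case $j=0$.
By Gronwall's inequality and the smallness of $\ve/\mu$, the propagator of $\mathcal{L}_0+\ve\mathcal{L}_1$ from $\sigma_0$ to $\sigma$ is bounded on these functions by
\begin{equation}\label{Prop}
C\Bigl(\frac{Y(\sigma)}{Y(\sigma_0)}\Bigr)^n\exp\Bigl(-\frac{1-\vartheta}{2}n\mu(\sigma-\sigma_0)\Bigr).
\end{equation}

\medskip
{\bf Summation of the series}.
We substitute $U=\sum_{n\geq1}U_n$ into \eqref{EqU} and collect the terms of order $n$, taking $U_n(0)=0$ for $n\geq2$.
By induction, $U_n$ has frequencies at most $nk$, and so $|\ve U_n'|_{\mathcal{A}}\leq Cn|U_n|_{\mathcal{A}}$.
In Duhamel's formula this factor $n$ is cancelled by the integral of the exponential in \eqref{Prop}.
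We therefore obtain $|U_n|_{\mathcal{A}}\leq c_nY^n$, where
\[
c_n=\frac{1}{\mu}\sum_{r\geq2}C^r\sum_{n_1+\cdots+n_r=n}c_{n_1}\cdots c_{n_r} \quad\mbox{for}\quad n\geq2.
\]
The partial sums $f_n(y)=\sum_{j\leq n}c_jy^j$ satisfy $f_n\leq c_1y+\mu^{-1}\sum_{r\geq2}(Cf_{n-1})^r$ for $y\geq0$.
By induction, there is a constant $c_0>0$ such that $f_n(y)\leq c_1y+Cy^2/\mu\leq2c_1y$ for $0\leq y\leq2c_0\mu$.
As long as $Y\leq c_0\mu$, the series thus converges geometrically.
Its sum is a solution of \eqref{EqU} that is analytic in $s$ and satisfies $|U-U_1|_{\mathcal{A}}\leq C|\xi|^2/\mu$.

Let $\sigma_*$ be the time at which $|\xi|=c_*\mu$, where $c_*$ is a small constant.
Then $\sigma_*\leq2\mu^{-1}\log(1/\alpha)$, and $|U|_{\mathcal{A}}\leq Cc_*\delta$ on $[0,\sigma_*]$.
In case (A) this gives $N\geq\frac12$.
At $\sigma_*$, the $k$-th coefficient of $(q,p)$ has modulus at least $c|\xi|-C|\xi|^2/\mu\gtrsim\delta$.
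Hence $\|q'\|+\|p'\|\gtrsim\delta/\ve$ at that time.

\medskip
{\bf Reconstruction of the curve}.
We define $\theta$ by $\theta'=q$ and $\dot{\theta}=p$, normalized so that $\theta-s$ has mean $\pi/2$ at $t=0$.
The functions $\theta-s$ and $\nu$ are $2\pi/k$-periodic with $k\geq2$, so $\nu\re^{\ri\theta}$ has mean zero.
Let $\bx$ be its primitive with mean zero.
Then $\ddot{\bx}-(N\be)'$ has zero derivative and zero mean, so that $\bx$ solves \eqref{Eq}.
The normal components of $\bx'''$ and $\dot{\bx}''$ are $\nu q'+2\nu'q$ and $\nu p'+\nu'p+\dot{\nu}q$.
Since $\nu'$ and $\dot{\nu}$ are $O(\ve)$, the proposition follows with $t_*=\ve\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sharp}]
We apply Proposition \ref{prop:Inst} with $\alpha=\ve^{m+2}\re^{-\omega(k)}$.
Since $\|\cdot\|_{m,\omega}$ is an algebra norm, the initial values of $\be,\dot{\be},\bx$, and $\dot{\bx}$ differ from the circular ones by $O(\ve^2)$ in this norm.
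By concavity $\omega(k)\lesssim\omega(1/\ve)$, so that
\begin{equation}\label{Time}
t_*\lesssim\frac{\ve}{\delta}\bigl(\omega(1/\ve)+|\log\ve|\bigr).
\end{equation}

For (i) we use case (A) with $\delta=K\ve\,\omega(1/\ve)$.
Both $\delta$ and $\ve/\delta$ tend to zero, and \eqref{Time} gives $t_*\leq T$ if $K$ is large.
A Neumann series shows that $\bar{N}(0)=1+O(\ve^2)$ in $\|\cdot\|_{m,\omega}$.
Hence $\delta_\ve=O(\delta)$, as required.

For (ii) we use case (B).
The data are tangent because $N(0)=\dot{N}(0)=0$, and $t_*\to0$ by \eqref{Time}.

For (iii) we use case (C) with the parameter $\sqrt{\ve}$, for which $t_*=O(1)$.
If $\bm{y}$ is the resulting solution, then $\bx^\ve(s,t)=\bm{y}(s,t/\sqrt{\ve})$ has the stated properties.
\end{proof}

\section{Failure of the Takens limit}\label{sec:Takens}
For real functions $r(t)$ and $z(t)$ and a positive integer $k$, put $\bx=(r\re^{\ri s},k^{-1}z\re^{\ri ks})$.
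Then $\nu=|\bx'|=\sqrt{r^2+z^2}$ is independent of $s$, and \eqref{Eq} reduces to
\begin{equation}\label{ODE}
\ddot{r}=-ar, \qquad \ddot{z}=-k^2az, \qquad a=\ve^{-2}(1-\nu^{-1}).
\end{equation}
We prescribe
\[
r(0)=\sqrt{1-\alpha^2}, \quad \dot{r}(0)=-1, \quad z(0)=\alpha, \quad \dot{z}(0)=0, \qquad \alpha=\re^{-\omega(k)-\sqrt{k}},
\]
and note that $\log\alpha=o(k)$.
The conservation of energy reads
\begin{equation}\label{Energy}
\mathcal{E}:=k^{-2}\dot{z}^2+\ve^{-2}(\nu-1)^2=1-\dot{r}^2.
\end{equation}
Thus $|\nu-1|\leq\ve<\frac12$, and the solution is global and real analytic.
We now fix $\ve$ and let $k\to\infty$, so constants in this section may depend on $\ve$.
Put $h=1-r$ and $H=h^2-\ve^2\mathcal{E}$.
The quantity $H$ measures how far the energy of $z$ lies below the potential barrier at $z=0$.

\begin{lemma}\label{lem:Capture}
The function $H$ is non-decreasing as long as $\dot{r}<0$.
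On $[0,\ve/2]$ we have $\dot{r}\leq-\frac12$ for large $k$, and $t^2\leq C\sqrt{H(t)}+o(1)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $b=\nu-r\geq0$.
By \eqref{ODE} and \eqref{Energy}, we have $\dot{H}=2\dot{h}b/\nu$, which is the first assertion.
Moreover, $H(0)=h(0)^2\simeq\alpha^4$.
As long as $\dot{r}<0$, we therefore have $\ve^2\mathcal{E}\leq h^2\leq(t+\alpha^2)^2$.
For large $k$ this gives $\dot{h}\geq\frac12$ on $[0,\ve/2]$.
On this interval $\dot{H}\simeq b=z^2/(\nu+r)$, and
\[
H=b(2h-b)-\ve^2k^{-2}\dot{z}^2.
\]
In particular $z^2\gtrsim H>0$, so $z$ stays positive.

Put $y=\dot{z}/(k z)$ and $f=H/z^2\geq0$.
The last identity and the equation $k^{-1}\dot{y}=-a-y^2$ give
\begin{equation}\label{Riccati}
\ve^2y^2=h/r-f+O(b), \qquad \ve^2k^{-1}\dot{y}=f+O(b).
\end{equation}
The first relation shows that $y$ is bounded.
For $[t_1,t_2]\subset[0,\ve/2]$, put $\Xi=H(t_2)-H(t_1)+k^{-1}$.
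Then $\int_{t_1}^{t_2}b\,\rd t\lesssim\Xi$.
The second relation in \eqref{Riccati} gives first $\int_{t_1}^{t_2}f\,\rd t\lesssim\Xi$, and then $k^{-1}\int_{t_1}^{t_2}|\dot{y}|\rd t\lesssim\Xi$.
Since $y^2=k^{-1}y\,\partial_t\log z$, an integration by parts bounds $\int_{t_1}^{t_2}y^2\rd t$ by $C\,\Xi\max_{[t_1,t_2]}|\log z|$.
Returning to the first relation, we obtain
\[
\int_{t_1}^{t_2}h\,\rd t\lesssim\bigl(H(t_2)-H(t_1)+k^{-1}\bigr)\bigl(1+|\log H(t_1)|\bigr).
\]

We divide $[0,t]$ at the times when $H=2^j/k$ for $j=0,1,2,\ldots$.
The first subinterval contributes $o(1)$, because $\log H(0)=o(k)$.
The subinterval starting at $H=2^j/k$ contributes $O((2^j/k)^{1/2})$.
Summing these bounds and using $h\geq t/2$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Takens}]
We first show that $r\to1-t$ uniformly on $[0,\frac12]$ as $k\to\infty$.
Since $\ddot{r}$ is bounded, every sequence of values of $k$ has a subsequence along which $r$ converges in $C^1([0,\frac12])$.
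We mark the limits by the subscript $\infty$.
Let $[0,t_0)$ be the largest interval in $[0,\frac12)$ on which $\dot{r}_\infty<0$.
By Lemma \ref{lem:Capture}, we have $H_\infty>0$ on $(0,t_0)$.

In the time $kt$, the pair $(z,\varpi)$ with $\varpi=\dot{z}/k$ follows the Hamiltonian
\[
\mathcal{H}(z,\varpi;r)=\tfrac12\varpi^2+\tfrac12\ve^{-2}\bigl(\sqrt{r^2+z^2}-1\bigr)^2.
\]
If $0<r<1$ and $0<\ve^2\mathcal{E}<(1-r)^2$, then $\{\mathcal{H}=\mathcal{E}/2,\ z>0\}$ is a regular closed curve.
Let $I(r,\mathcal{E})>0$ be the area that it encloses.
This area tends to zero with $\mathcal{E}$, uniformly in $r$.
We use the adiabatic theorem for one degree of freedom \cite[Section 52]{Arnold}:
if the parameter $r(t)$ is bounded in $C^2$ and the trajectory stays in a compact family of regular closed level curves,
then $I$ varies by $O(1/k)$ on bounded intervals of $t$.

It follows that $I(r_\infty,\mathcal{E}_\infty)$ is a positive constant on each component of the set $\{t\in(0,t_0)\,|\,\mathcal{E}_\infty(t)>0\}$.
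However, $\mathcal{E}_\infty$ vanishes at the left endpoint of such a component, since it is continuous and $\mathcal{E}_\infty(0)=0$.
The set is therefore empty.
By \eqref{Energy} we get $\dot{r}_\infty=-1$ on $[0,t_0)$, so that $t_0=\frac12$ and $r_\infty=1-t$.

Since $z$ is bounded, we conclude that $\bx\to(1-t)\bX_0$ uniformly on $\T\times[0,\frac12]$ as $k\to\infty$.
The initial data satisfy $|\bx'|=1$ and differ from $(\bX_0,-\bX_0)$ by $O(k^m\re^{-\sqrt{k}})$ in $\|\cdot\|_{m,\omega}$.
It remains to choose $k=k(\ve)$ so large that both errors are at most $\re^{-1/\ve}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Antman}
S. S. Antman, Nonlinear Problems of Elasticity, 2nd ed., Springer, 2005.
\bibitem{Arnold}
V. I. Arnold, Mathematical Methods of Classical Mechanics, 2nd ed., Springer, 1989.
\bibitem{Bornemann}
F. Bornemann, Homogenization in Time of Singularly Perturbed Mechanical Systems, Lecture Notes in Math. 1687, Springer, 1998.
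\bibitem{CDS}
F. Colombini, E. De Giorgi, and S. Spagnolo, Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), {\bf 6} (1979), 511--559.
\bibitem{DG}
T. D. Drivas and D. Glukhovskiy, Geometry of strong forces in continuum mechanics, arXiv:2607.27165.
\bibitem{Ebin}
D. G. Ebin, The motion of slightly compressible fluids viewed as a motion with strong constraining force, Ann. of Math., {\bf 105} (1977), 141--200.
\bibitem{GN}
E. Grenier and T. T. Nguyen, $L^\infty$ instability of Prandtl layers, Ann. PDE, {\bf 5} (2019), Paper No. 18.
\bibitem{HKM}
T. J. R. Hughes, T. Kato, and J. E. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity,
Arch. Rational Mech. Anal., {\bf 63} (1977), 273--294.
\bibitem{IT}
T. Iguchi and M. Takayama, Non-stationary motion of an inextensible closed string, arXiv:2611.20814.
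\bibitem{JKL}
J. Jang, I. Kukavica, and L. Li, Mach limits in analytic spaces, arXiv:2102.11454.
\bibitem{KM}
S. Klainerman and A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids,
Comm. Pure Appl. Math., {\bf 34} (1981), 481--524.
\bibitem{LO}
C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation, J. Differential Equations, {\bf 133} (1997), 321--339.
\bibitem{MS}
G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, Arch. Ration. Mech. Anal., {\bf 158} (2001), 61--90.
\bibitem{Nishida}
T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom., {\bf 12} (1977), 629--633.
\bibitem{Olver}
F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{Poschel}
J. P\"oschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, Math. Ann., {\bf 349} (2011), 433--458.
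\bibitem{Preston}
S. C. Preston, The motion of whips and chains, J. Differential Equations, {\bf 251} (2011), 504--550.
\bibitem{RU}
H. Rubin and P. Ungar, Motion under a strong constraining force, Comm. Pure Appl. Math., {\bf 10} (1957), 65--87.
\bibitem{SV}
Y. \c{S}eng\"{u}l and D. Vorotnikov, Generalized solutions for inextensible string equations, J. Differential Equations, {\bf 262} (2017), 3610--3641.
\bibitem{Takens}
F. Takens, Motion under the influence of a strong constraining force, in: Global Theory of Dynamical Systems, Lecture Notes in Math. 819, Springer, 1980, 425--445.
\end{thebibliography}

\end{document}
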